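\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\La{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand\fs{\mathfrak{s}}
\newcommand\SO{\operatorname{SO}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\SW{SW}
\newcommand\bSW{\mathbf{SW}}
\newcommand\CPb{\overline{\mathbb{CP}}{}^2}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Superconformal simple type from a double blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feehan and Leness proved, under their gluing hypothesis for $\SO(3)$ monopoles, that every closed, oriented, smooth four-manifold of Seiberg--Witten simple type with $b^1=0$ and odd $b^+\ge3$ has superconformal simple type. We give a short proof of this theorem under the same hypothesis. We apply the $\SO(3)$-monopole cobordism formula in two ways to one Donaldson invariant of the double blow-up, and test the resulting relation on elliptic surfaces. No computation on a moduli space is required.
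\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a closed, oriented four-manifold with Euler characteristic $e(X)$ and signature $\sigma(X)$, and set
\begin{gather*}
c_1^2(X):=2e(X)+3\sigma(X),\qquad \chi_h(X):=\tfrac14\bigl(e(X)+\sigma(X)\bigr),\\
c(X):=\chi_h(X)-c_1^2(X).
\end{gather*}
As in \cite{FL8}, the word \emph{standard} means that $X$ is also smooth and connected, that $b^1(X)=0$, and that $b^+(X)$ is odd and at least three. In that case $\chi_h(X)\ge2$. We identify $H_2(X;\RR)$ with $H^2(X;\RR)$, denote the intersection pairing by a dot, and put $Q_X(h):=h\cdot h$. A class is \emph{characteristic} if it is an integral lift of $w_2(X)$.

Let $\SW_X(\fs)$ be the Seiberg--Witten invariant of a spin$^c$ structure $\fs$ on a standard four-manifold $X$, and let $B(X)$ be the finite set of classes $c_1(\fs)$ with $\SW_X(\fs)\ne0$. \emph{Seiberg--Witten simple type} is the condition that every $K\in B(X)$ has square $c_1^2(X)$. For $w\in H^2(X;\ZZ)$ and $i\ge0$, define a polynomial on $H_2(X;\RR)$ by
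\[
\SW_X^{w,i}(h):=\sum_{\fs}(-1)^{\frac12(w^2+w\cdot c_1(\fs))}\,\SW_X(\fs)\,(c_1(\fs)\cdot h)^i .
\]
The manifold $X$ has \emph{superconformal simple type} if, for characteristic $w$,
\begin{equation}
\label{eq:SCST}
\SW_X^{w,i}=0\quad\text{for }0\le i\le c(X)-4 .
\end{equation}
This is no restriction when $c(X)\le3$. Our purpose is to give a simpler proof of the following theorem of Feehan and Leness.

\begin{thm}[{\cite[Theorem 1.1]{FL8}}]
\label{thm:Main}
Under Hypothesis \ref{hyp:Gluing}, every standard four-manifold of Seiberg--Witten simple type has superconformal simple type.
\end{thm}

Hypothesis \ref{hyp:Gluing} is the gluing hypothesis assumed in \cite{FL8}. We need it only in order to quote the cobordism formula of \cite{FL5}, recalled here as Theorem \ref{thm:Cobordism}. That formula expresses Donaldson invariants through Seiberg--Witten invariants, with coefficients that are universal but unknown. Our other inputs are the blow-up and conjugation formulas for Seiberg--Witten invariants and the known invariants of elliptic surfaces. No result of \cite{FL8} is used.

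\subsection{Background and applications}
Condition \eqref{eq:SCST} is due to Mari\~no, Moore, and Peradze \cite{MMPdg,MMPhep}. They conjectured that it follows from Seiberg--Witten simple type, and showed that it implies a lower bound for the number of basic classes \cite[Theorem 8.1.1]{MMPhep}. It is also the assumption under which Witten's Conjecture \cite{Witten} is derived from the cobordism formula in \cite[Theorem 1.2]{FL7}.

Feehan, Kronheimer, Leness, and Mrowka \cite{FKLM} established \eqref{eq:SCST} when $B(X)^\perp$ contains a hyperbolic summand, assuming a multiplicity conjecture that is now part of \cite{FL5}. G\"ottsche, Nakajima, and Yoshioka \cite[Proposition 8.9]{GNY} deduced \eqref{eq:SCST} from Mochizuki's formula, which is a theorem for projective surfaces and which they conjectured in general.

The proof of the general case in \cite{FL8} has three parts. A cobordism in which the auxiliary class $\La$ is zero gives a linear relation among the products $\SW_X^{w,i}Q_X^k$. The leading coefficient of the relation is then computed geometrically. This is the longest part, and it requires the virtual neighborhoods of ideal reducible monopoles, a branched cover of a fiber of their links, and the Euler classes of the obstruction bundles. Finally, some of the other coefficients are shown to vanish using the manifolds of Fintushel, Park, and Stern \cite{FPS}, and an induction disposes of the remaining terms.

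We keep this three-part plan but change the relation, so that the geometric computation disappears. On $X\#2\CPb$, with exceptional classes $e_1,e_2$, the choices $\La=2e_1+2e_2$ and $\La=2e_1-2e_2$ give opposite expressions for the same Donaldson invariant, so both expressions vanish. The coefficients of this relation come from the formula for Donaldson invariants itself. They can therefore be tested on any manifold whose Donaldson invariants are known, and with any class $\La$ of square $-8$. One test on a blown-up elliptic surface shows that the leading coefficient is non-zero. A second shows that all the others vanish, so there is no induction.

Several of the techniques are borrowed. Computing one Donaldson invariant with two classes $\La$ is the mechanism of \cite{FKLM}, where both classes are orthogonal to $B(X)$. Finding universal coefficients from examples goes back at least to G\"ottsche \cite{Goettsche}. It was applied to the cobordism formula by Kronheimer and Mrowka \cite[Corollary 7]{KMPropertyP}, who also restrict to $\La^\perp$, and by Feehan and Leness \cite{FL6,FL7,FL8}. The parity and blow-up arguments in Section \ref{sec:Proof} are versions of those in \cite{MMPhep} and \cite[Section 6]{FL8}. Our contribution is the relation on the double blow-up and the way its leading coefficient is detected.

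\subsection{Outline}
Section \ref{sec:Prelim} states the results that we quote and records a calculation on elliptic surfaces. We derive the relation in Section \ref{sec:Relation}, show that its leading coefficient is non-zero in Section \ref{sec:Leading}, and show that the other coefficients are zero in Section \ref{sec:Vanishing}. Theorem \ref{thm:Main} follows in Section \ref{sec:Proof}.

\section{Preliminaries}
\label{sec:Prelim}

\subsection{Seiberg--Witten invariants}
Let $X$ be standard and of Seiberg--Witten simple type. To allow for torsion, let $\SW'_X(K)$ be the sum of the integers $\SW_X(\fs)$ over all $\fs$ with $c_1(\fs)=K$. Put $\eps(w,K):=\frac12(w^2+w\cdot K)$ and
\[
\bSW_X^w(h):=\sum_{K\in B(X)}(-1)^{\eps(w,K)}\SW'_X(K)\exp(K\cdot h)
=\sum_{i\ge0}\frac{\SW_X^{w,i}(h)}{i!}.
\]
The conjugation formula \cite[Corollary 6.8.4]{Morgan} says that $B(X)=-B(X)$ and
\begin{equation}
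\label{eq:Conjugation}
\SW'_X(-K)=(-1)^{\chi_h(X)}\SW'_X(K).
\end{equation}

Let $\widetilde X=X\#\CPb$, with exceptional class $e$. Then $\chi_h(\widetilde X)=\chi_h(X)$ and $c(\widetilde X)=c(X)+1$. The blow-up formula \cite[Theorem 14.1.1]{Froyshov} says that $\widetilde X$ has Seiberg--Witten simple type and that
\begin{equation}
\label{eq:BlowUp}
B(\widetilde X)=\{K\pm e:K\in B(X)\},\qquad \SW'_{\widetilde X}(K\pm e)=\SW'_X(K).
\end{equation}
For $w\in H^2(X;\ZZ)$ and $\eta=\pm1$, the definition of $\eps$ gives
\begin{equation}
\label{eq:Signs}
\eps(w,K+\eta e)=\eps(w,K),\qquad
(-1)^{\eps(w-e,K+\eta e)}=\eta\,(-1)^{\eps(w,K)}.
\end{equation}
Consequently, for $h\in H_2(X;\RR)$ and $z\in\RR$,
\begin{equation}
\label{eq:SeriesBlowUp}
\begin{aligned}
\bSW^{w}_{\widetilde X}(h-ze)&=(2\cosh z)\,\bSW^w_X(h),\\
\bSW^{w-e}_{\widetilde X}(h-ze)&=(2\sinh z)\,\bSW^w_X(h).
\end{aligned}
\end{equation}
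Since $\sinh z=z+z^3/3!+\cdots$, we have for every $N\ge1$:
\begin{equation}
\label{eq:Positive}
\text{the coefficient of $z^{N+2j}$ in $(2\sinh z)^N$ is positive for all $j\ge0$.}
\end{equation}

\subsection{The $\SO(3)$-monopole cobordism formula}
We write $D^w_Y$ for the Donaldson invariant of a standard four-manifold $Y$, with the conventions of \cite{KMStructure}. The following is \cite[Hypothesis 2.5]{FL8}; its detailed formulation is in \cite[Sections 7.8 and 7.9]{FL5}.

\begin{hyp}
\label{hyp:Gluing}
Let $M_\fs\times\Sym^\ell(Y)$ be a family of ideal reducibles in the Uhlenbeck compactification of a moduli space of $\SO(3)$ monopoles, and let $\Sigma$ be a smooth stratum of $\Sym^\ell(Y)$. Then a neighborhood of $M_\fs\times\Sigma$ is continuously parametrized by the local gluing map of \cite{FL3}.
\end{hyp}

As in \cite{FL8}, this is a general assumption about gluing maps, and is applied to blow-ups and test manifolds as well as to $X$. We assume it from now on.

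\begin{thm}[{Cobordism formula \cite[Theorem 1]{FL5}}]
\label{thm:Cobordism}
Let $Y$ be a standard four-manifold of Seiberg--Witten simple type. Let $v,\La\in H^2(Y;\ZZ)$, with $v$ characteristic, and let $\delta\ge0$ be an integer such that
\begin{equation}
\label{eq:Conditions}
\delta\equiv-(v+\La)^2-3\chi_h(Y)\pmod4,\qquad \delta<\La^2+c(Y)+4\chi_h(Y).
\end{equation}
Define the \emph{level} of $K\in B(Y)$ by
\[
\ell(K):=\tfrac14\bigl(\delta+(K-\La)^2+3\chi_h(Y)\bigr).
\]
Then, for all $h\in H_2(Y;\RR)$ with $\La\cdot h=0$,
\[
D_Y^{v+\La}(h^\delta)=\sum_{K\in B(Y)}(-1)^{\eps(v,K)}\SW'_Y(K)
\sum_{\substack{0\le k\le\ell(K)\\ 2k\le\delta}}a_k\,(K\cdot h)^{\delta-2k}\,Q_Y(h)^k,
\]
where the real number $a_k$ depends only on $k$, $\delta$, $\chi_h(Y)$, $c(Y)$, $\La^2$, and $K\cdot\La$.
\end{thm}

This is the case $m=0$, $w=v+\La$ of the cited theorem, in which the terms divisible by $\La\cdot h$ have dropped out. The sign appears there as $(-1)^{(v+K)^2/4}$, which agrees with ours because $v^2\equiv K^2\equiv\sigma(Y)\pmod8$. The coefficients there may also depend on $K^2$ and $\ell(K)$, but simple type makes these functions of the listed quantities. The bound $k\le\ell(K)$ is part of the statement in \cite{FL5}. It is omitted from the restatements in \cite{FL6,FL7}, and it is essential below.

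\subsection{Elliptic surfaces}
For $q\ge2$, let $E(q)$ be the simply connected, relatively minimal elliptic surface with a section and with $\chi_h=q$. Let $F$ and $s$ be the classes of a fiber and a section. Then $F^2=0$, $F\cdot s=1$, the class $qF$ is characteristic, $b^+=2q-1$, $b^-=10q-1$, and $c(E(q))=q$; see \cite[Chapter 3]{GS}. The next theorem does not depend on $\SO(3)$ monopoles. See \cite[Lemma 2.8]{FL6} for the passage from the Donaldson series to the polynomial form \eqref{eq:Witten}.

\begin{thm}[{Fintushel and Stern \cite[Section 8]{FS}}]
\label{thm:Elliptic}
The surface $E(q)$ has Seiberg--Witten simple type, its basic classes are multiples of $F$, and
\[
\bSW^0_{E(q)}(h)=\pm\bigl(2\sinh(F\cdot h)\bigr)^{q-2}.
\]
Witten's formula holds for $T=E(q)\#r\CPb$, for every $r\ge0$. In particular, if $w\in H^2(T;\ZZ)$ and $\delta\ge0$ satisfy $\delta\equiv-w^2-3q\pmod4$, then
\begin{equation}
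\label{eq:Witten}
D^w_T(h^\delta)=2^{2-c(T)}\sum_{i+2k=\delta}\frac{\delta!}{2^k\,k!\,i!}\,\SW^{w,i}_T(h)\,Q_T(h)^k .
\end{equation}
\end{thm}

The classes $F$ and $s$ span a unimodular sublattice of $H^2(E(q);\ZZ)$. Its orthogonal complement is unimodular and indefinite, and is even because $qF$ is characteristic. The complement therefore contains classes $\alpha,\beta$ with $\alpha^2=\beta^2=0$ and $\alpha\cdot\beta=1$. Put $u:=\alpha+2\beta$ and $\La_0:=\alpha-2\beta$. Then
\begin{equation}
\label{eq:Classes}
u^2=4,\qquad\La_0^2=-4,\qquad u\cdot\La_0=0,\qquad u,\La_0\in\{F,s\}^\perp .
\end{equation}
Both of our tests take place along a line in the direction $u$.

\begin{lem}
\label{lem:Line}
Let $T=E(q)\#r\CPb$, with exceptional classes $e_1,\dots,e_r$, and let $0\le n\le r$. Suppose $w_0\in H^2(E(q);\ZZ)$ is orthogonal to $F$, and put
\[
w:=w_0-e_1-\dots-e_n,\qquad h_t:=s+tu-e_1-\dots-e_n\quad(t\in\RR).
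\]
Then $Q_T(h_t)=4t^2+Q_T(h_0)$, the number $K\cdot h_t$ is independent of $t$ for each $K\in B(T)$, and
\[
\sum_{i\ge0}\SW_T^{w,i}(h_t)\,\frac{z^i}{i!}=\pm\,2^{r-n}(2\sinh z)^{q-2+n}.
\]
\end{lem}

\begin{proof}
Each $K\in B(T)$ is a linear combination of $F,e_1,\dots,e_r$, so the first two claims follow from \eqref{eq:Classes}. For $K\in B(E(q))$ we have $\eps(w_0,K)=w_0^2/2$. Since $F\cdot(s+tu)=1$, Theorem \ref{thm:Elliptic} gives
\[
\bSW^{w_0}_{E(q)}\bigl(z(s+tu)\bigr)=\pm(2\sinh z)^{q-2}.
\]
By \eqref{eq:SeriesBlowUp}, each of the first $n$ blow-ups multiplies this by $2\sinh z$, and each of the others multiplies it by $2\cosh0=2$. The result is $\bSW^w_T(zh_t)$.
\end{proof}

\section{The cobordism with $\La^2=-8$}
\label{sec:Relation}
Throughout Sections \ref{sec:Relation}--\ref{sec:Vanishing} we fix integers $q\ge2$ and $c\ge q+2$, and set
\begin{equation}
\label{eq:Degrees}
\ell:=2q-3,\qquad \delta:=c-4+2\ell=c+4q-10 .
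\end{equation}
We first specialize the cobordism formula to this degree.

\begin{lem}
\label{lem:Special}
There are real numbers $a_k(y)$, for $0\le k\le\ell$ and $y\in\{0,\pm2,\pm4\}$, which depend only on $q$, $c$, $k$, and $y$, satisfy
\begin{equation}
\label{eq:TopLevel}
a_\ell(y)=0\quad\text{for }y\ne-4,
\end{equation}
and have the following property. Let $Y$ be standard and of Seiberg--Witten simple type, with $\chi_h(Y)=q$ and $c(Y)=c+2$. Let $v$ be characteristic, and let $\La\in H^2(Y;\ZZ)$ satisfy $\La^2=-8$ and $K\cdot\La\in\{0,\pm2,\pm4\}$ for all $K\in B(Y)$. Then \eqref{eq:Conditions} holds and, whenever $\La\cdot h=0$,
\begin{equation}
\label{eq:Special}
D^{v+\La}_Y(h^\delta)=\sum_{k=0}^{\ell}Q_Y(h)^k\sum_{K\in B(Y)}(-1)^{\eps(v,K)}\SW'_Y(K)\,a_k(K\cdot\La)\,(K\cdot h)^{\delta-2k}.
\end{equation}
\end{lem}

\begin{proof}
Because $v$ is characteristic, $v\cdot\La\equiv\La^2\equiv0\pmod2$. Hence
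\[
(v+\La)^2\equiv v^2\equiv\sigma(Y)=c_1^2(Y)-8q\pmod4,
\]
and so $-(v+\La)^2-3q\equiv c(Y)\equiv\delta\pmod4$. Also $\La^2+c(Y)+4q=\delta+4$. This verifies \eqref{eq:Conditions}.

For $K\in B(Y)$ we have $K^2=c_1^2(Y)=q-c-2$, so
\[
\ell(K)=\tfrac14\bigl(\delta+(q-c-2)-2K\cdot\La-8+3q\bigr)=\ell-2-\tfrac12K\cdot\La .
\]
This is at most $\ell\le\delta/2$, and equals $\ell$ only if $K\cdot\La=-4$. Let $a_k(y)$ be the coefficient in Theorem \ref{thm:Cobordism} for $K\cdot\La=y$ when $k\le\ell-2-y/2$, and let $a_k(y)=0$ otherwise.
\end{proof}

Define
\[
b_k:=a_k(-4)-2a_k(0)+a_k(4)\qquad(0\le k\le\ell).
\]
By \eqref{eq:TopLevel}, we have $b_\ell=a_\ell(-4)$.

\begin{prop}
\label{prop:Relation}
Let $X$ be standard and of Seiberg--Witten simple type, with $\chi_h(X)=q$ and $c(X)=c$, and let $w$ be characteristic. Then
\begin{equation}
\label{eq:Relation}
\sum_{k=0}^{\ell}b_k\,\SW_X^{w,\delta-2k}(h)\,Q_X(h)^k=0\quad\text{for all }h\in H_2(X;\RR).
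\end{equation}
\end{prop}

\begin{proof}
Let $Y=X\#2\CPb$, with exceptional classes $e_1,e_2$, and put
\[
\La_\pm:=2e_1\pm2e_2,\qquad v_+:=w-e_1-e_2,\qquad v_-:=v_++4e_2 .
\]
The classes $v_\pm$ are characteristic, $\La_\pm^2=-8$, $\La_\pm\cdot h=0$, and
\[
v_++\La_+=v_-+\La_-=w+e_1+e_2 .
\]
By \eqref{eq:BlowUp}, the basic classes of $Y$ are $\widetilde K=K+\eta_1e_1+\eta_2e_2$ with $K\in B(X)$ and $\eta_1,\eta_2\in\{1,-1\}$. They satisfy
\[
\SW'_Y(\widetilde K)=\SW'_X(K),\qquad \widetilde K\cdot h=K\cdot h,\qquad \widetilde K\cdot\La_\pm=-2(\eta_1\pm\eta_2).
\]
The parity of $\eps(v,\widetilde K)$ depends only on $v$ modulo $4$, so \eqref{eq:Signs} gives
\[
(-1)^{\eps(v_\pm,\widetilde K)}=\eta_1\eta_2\,(-1)^{\eps(w,K)}.
\]
Moreover,
\[
\sum_{\eta_1,\eta_2}\eta_1\eta_2\,a_k\bigl(-2(\eta_1\pm\eta_2)\bigr)=\pm b_k .
\]
Thus, if $R$ is the left-hand side of \eqref{eq:Relation}, formula \eqref{eq:Special} for $(v_+,\La_+)$ says that $D_Y^{w+e_1+e_2}(h^\delta)=R$. For $(v_-,\La_-)$ it says that $D_Y^{w+e_1+e_2}(h^\delta)=-R$. Hence $R=0$.
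\end{proof}

\section{The leading coefficient}
\label{sec:Leading}
The coefficient $b_\ell=a_\ell(-4)$ occurs in \eqref{eq:Special} for every class $\La$ allowed by Lemma \ref{lem:Special}. We now choose one for which the Donaldson invariant is known and is not zero.

\begin{prop}
\label{prop:Leading}
The coefficient $b_\ell$ is non-zero.
\end{prop}

\begin{proof}
Let $n:=c-2-q\ge0$ and $Y:=E(q)\#(n+4)\CPb$, so that $\chi_h(Y)=q$ and $c(Y)=c+2$. Put
\begin{align*}
\La&:=\La_0+e_{n+1}+e_{n+2}+e_{n+3}+e_{n+4},\\
v&:=qF-e_1-\dots-e_{n+4},\\
h_t&:=s+tu-e_1-\dots-e_n .
\end{align*}
Then $v$ is characteristic, and \eqref{eq:Classes} gives $\La^2=-8$ and $\La\cdot h_t=0$. For $K\in B(Y)$, the number $K\cdot\La$ is a sum of four terms $\pm1$. So Lemma \ref{lem:Special} applies. We find the degree of the polynomial
\[
P(t):=D_Y^{v+\La}(h_t^\delta)
\]
in two ways.

Since $v+\La=(qF+\La_0)-e_1-\dots-e_n$, Lemma \ref{lem:Line} gives
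\[
\sum_{i\ge0}\SW_Y^{v+\La,i}(h_t)\,\frac{z^i}{i!}=\pm16\,(2\sinh z)^{c-4}.
\]
Thus $\SW_Y^{v+\La,i}(h_t)$ is independent of $t$, is zero for $i<c-4$, and is non-zero for $i=c-4=\delta-2\ell$. The highest power of $Q_Y(h_t)=4t^2+Q_Y(h_0)$ that occurs in \eqref{eq:Witten} is therefore the $\ell$-th, and $P$ has degree exactly $2\ell$.

On the other hand, the inner sums in \eqref{eq:Special} are independent of $t$ when $h=h_t$, again by Lemma \ref{lem:Line}. If $a_\ell(-4)$ were zero, then all the $a_\ell(y)$ would be zero by \eqref{eq:TopLevel}, and $P$ would have degree at most $2\ell-2$. Hence $b_\ell=a_\ell(-4)\ne0$.
\end{proof}

\begin{rmk}
For characteristic $w$, the series $\bSW^w_Y$ of this manifold vanishes to order $c(Y)-2$, which is too high to detect the term of degree $c(Y)-6$ that we need. The class $v+\La$ is even on four exceptional spheres, and this lowers the order by four. The level bound then ensures that, of the five values of $K\cdot\La$, only one can account for the term.
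\end{rmk}

\section{Vanishing of the other coefficients}
\label{sec:Vanishing}

\begin{prop}
\label{prop:Vanishing}
The coefficient $b_k$ is zero for $0\le k<\ell$.
\end{prop}

\begin{proof}
Let $n:=c-q$ and $T:=E(q)\#n\CPb$, so that $\chi_h(T)=q$ and $c(T)=c$. Apply Proposition \ref{prop:Relation} to $T$, with the characteristic class $w=qF-e_1-\dots-e_n$ and with $h=h_t=s+tu-e_1-\dots-e_n$. By Lemma \ref{lem:Line}, the numbers $\gamma_i:=\SW_T^{w,i}(h_t)$ are independent of $t$ and satisfy $\sum_i\gamma_iz^i/i!=\pm(2\sinh z)^{c-2}$. The relation \eqref{eq:Relation} reads
\[
\sum_{k=0}^\ell b_k\,\gamma_{\delta-2k}\,\bigl(4t^2+Q_T(h_0)\bigr)^k=0\quad\text{for all }t\in\RR,
\]
so $b_k\gamma_{\delta-2k}=0$ for every $k$. If $k<\ell$, then $\delta-2k=c-2+2j$ with $j=\ell-1-k\ge0$, and $\gamma_{\delta-2k}\ne0$ by \eqref{eq:Positive}.
\end{proof}

\section{Proof of the main result}
\label{sec:Proof}

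\begin{proof}[Proof of Theorem \ref{thm:Main}]
Let $X$ be standard and of Seiberg--Witten simple type, with $c(X)\ge4$. Let $w$ be characteristic and let $0\le i\le c(X)-4$. We must show that $\SW_X^{w,i}=0$.

For $K\in B(X)$ we have
\[
\eps(w,K)-\eps(w,-K)=w\cdot K\equiv K^2=c_1^2(X)\pmod2 .
\]
Replacing $K$ by $-K$ and using \eqref{eq:Conjugation} therefore gives $\SW_X^{w,i}=(-1)^{c(X)+i}\SW_X^{w,i}$. So we may assume that $c(X)-4-i=2j$ for an integer $j\ge0$.

Put $q:=\chi_h(X)$ and $c:=c(X)+q$, so that $q\ge2$ and $c\ge q+2$. The manifold $X':=X\#q\CPb$ has $\chi_h(X')=q$ and $c(X')=c$, and the class $w':=w-e_1-\dots-e_q$ is characteristic. By Propositions \ref{prop:Relation} and \ref{prop:Vanishing}, and because $\delta-2\ell=c-4$,
\[
b_\ell\,\SW_{X'}^{w',c-4}\,Q_{X'}^{\ell}=0
\]
as a polynomial on $H_2(X';\RR)$. The factor $b_\ell$ is non-zero by Proposition \ref{prop:Leading}, and $Q_{X'}$ is not the zero polynomial. Hence $\SW_{X'}^{w',c-4}=0$.

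Now fix $h\in H_2(X;\RR)$. By \eqref{eq:SeriesBlowUp},
\[
\bSW^{w'}_{X'}\bigl(th-z(e_1+\dots+e_q)\bigr)=(2\sinh z)^q\sum_{p\ge0}\SW_X^{w,p}(h)\,\frac{t^p}{p!}.
\]
We have just shown that the left-hand side has no terms of total degree $c-4$ in $t$ and $z$. The monomial $t^iz^{q+2j}$ has that degree, and by \eqref{eq:Positive} its coefficient on the right-hand side is a positive multiple of $\SW_X^{w,i}(h)$. Therefore $\SW_X^{w,i}(h)=0$.
\end{proof}

\end{document}
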